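# Lagrange's theorem for global dimensions by one trace computation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Z. Yu proved that if $\mathcal D$ is a fusion subcategory of a fusion category $\mathcal C$, then $\dim\mathcal C/\dim\mathcal D$ is an algebraic integer. His proof uses the modularity of the Drinfeld center and the theory of étale algebras. We give a short proof that uses only duals, traces and Schur's lemma. The ratio is the trace of an explicit idempotent on $\bigoplus_X X\otimes X^*$.

## 1. Introduction

All fusion categories are over $\mathbb C$. Let $\mathcal O(\mathcal C)$ be a set of representatives of the simple objects of $\mathcal C$, containing the unit $\mathbf 1$. The global dimension is
$$\dim\mathcal C=\sum_{X\in\mathcal O(\mathcal C)}|X|^2,$$
where $|X|^2$ is Müger's squared norm [ENO, §2.1].

**Theorem** (Yu [Y, Theorems 1.1 and 3.1]). *Let $\mathcal C$ be a fusion category and $\mathcal D\subseteq\mathcal C$ a fusion subcategory. Then $\dim\mathcal C/\dim\mathcal D$ is an algebraic integer.*

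This is the main theorem of [Y], where it is then applied to classify categories of small dimension. We prove it in full generality, with no pivotal, braided or unitary hypothesis.

### Previous proofs

The analogue for Frobenius–Perron dimensions is due to Etingof, Nikshych and Ostrik [ENO, Proposition 8.15]. It gives the Theorem for pseudo-unitary categories.

Yu first reduces to the spherical case. He then identifies the ratio with the dimension of an étale algebra in the Drinfeld center $\mathcal Z(\mathcal C)$. This uses:

- the modularity of $\mathcal Z(\mathcal C)$ and the formula $\dim\mathcal Z(\mathcal C)=(\dim\mathcal C)^2$ [M];
- the correspondence between fusion subcategories and étale subalgebras of the Lagrangian algebra $I(\mathbf 1)$ [DMNO, Theorem 4.10];
- the triviality of the twist on $I(\mathbf 1)$, and the dimensions of its simple summands [O, §§2.2–2.3];
- the dimension formula for categories of local modules [KO, Theorem 4.5].

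The shortest alternative I can extract from the literature is to write $1/\dim\mathcal D$ as a sum of reciprocals of formal codegrees of (the pivotalization of) $\mathcal C$. One then quotes Ostrik's theorem that formal codegrees divide the global dimension [O, Corollary 2.14]. This only moves the difficulty into that theorem, whose proof in [O] again uses the modularity of the center and local modules.

A related approach is Shimizu's character theory [S]. It is built from the center, the central Hopf comonad, integrals and a Fourier transform. Burciu [Bu] applies it to the dimensions of fusion subcategories.

### What is new

The proof below uses none of these results. It has three steps.

1. An explicit formula makes the Grothendieck ring act on $L=\bigoplus_X X\otimes X^*$.
2. A simple object $V\ne\mathbf 1$ acts with trace zero, because $\operatorname{Hom}(\mathbf 1,V)=0$.
3. Hence the averaging idempotent of $\mathcal D$ acts with trace $\dim\mathcal C/\dim\mathcal D$.

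The object $L$ underlies $I(\mathbf 1)$, and an action of the Grothendieck ring on it is known by way of the center [O, S]. Taking the trace of an idempotent of a character ring is the idea behind the Kac–Zhu class equation for Hopf algebras (see [L]). The contribution here is the direct construction in step 1 together with the direct computation in step 2. These replace all the structure theory above. They also give a coset-by-coset refinement and Ostrik's divisibility theorem (Section 4).

Like Yu, we begin with the standard reduction to pivotal categories. A short proof of that reduction is in the Appendix, so the whole argument can be checked from the definitions.

## 2. Conventions

We write $XY$ for $X\otimes Y$, suppress associators, and identify $(XY)^*=Y^*X^*$. Juxtaposition of morphisms means composition. The coevaluations $c_X:\mathbf 1\to XX^*$ satisfy
$$c_{XY}=(1_X\otimes c_Y\otimes 1_{X^*})\,c_X,\qquad (1_Y\otimes f^*)\,c_Y=(f\otimes 1_{X^*})\,c_X\quad\text{for } f:X\to Y. \tag{1}$$
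We write $K(\mathcal C)$ for the Grothendieck ring and $[W:X]$ for the multiplicity of a simple object $X$ in $W$.

A pivotal structure provides maps $\tilde e_Y:YY^*\to\mathbf 1$. The *partial trace* of $f:AY\to BY$ is
$$\operatorname{tr}_Y(f)=(1_B\otimes\tilde e_Y)(f\otimes 1_{Y^*})(1_A\otimes c_Y):A\to B.$$
For $A=B=\mathbf 1$ this is the trace $\operatorname{tr}(f)\in\mathbb C$. Put $d(Y)=\operatorname{tr}(1_Y)$. We use the following basic properties (see [EGNO, §4.7]).

- **(T1)** The trace is linear and $\operatorname{tr}(fg)=\operatorname{tr}(gf)$. So the trace of a block matrix is the sum of the traces of its diagonal blocks, and an idempotent with image $Q$ has trace $d(Q)$.
- **(T2)** For $f\in\operatorname{End}(XY)$ we have $\operatorname{tr}(f)=\operatorname{tr}(\operatorname{tr}_Y f)$.
- **(T3)** The map $d:K(\mathcal C)\to\mathbb C$ is a ring homomorphism, and $|X|^2=d(X)d(X^*)$ for simple $X$. The values of $d$ are algebraic integers, because $K(\mathcal C)$ is a finitely generated abelian group.

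Global dimensions are nonzero [ENO, Theorem 2.3]. Every fusion category $\mathcal C$ has a *pivotalization* $\widetilde{\mathcal C}$ [ENO, Remark 3.1]. This is a pivotal fusion category with a tensor functor to $\mathcal C$. Its simple objects consist of two lifts of each $X\in\mathcal O(\mathcal C)$, each of squared norm $|X|^2$. Both facts are reproved in the Appendix.

## 3. The proof

Replacing $\mathcal C$ by $\widetilde{\mathcal C}$, and $\mathcal D$ by its preimage, doubles both dimensions. So we assume that $\mathcal C$ is pivotal. Put
$$L=\bigoplus_{X\in\mathcal O(\mathcal C)}XX^*,\qquad\text{so that}\qquad d(L)=\dim\mathcal C .$$

### Step 1. The action

A *decomposition* of an object $W$ is a finite family of maps $i_k:Y_k\to W$ and $p_k:W\to Y_k$, with $Y_k\in\mathcal O(\mathcal C)$ and $\sum_k i_kp_k=1_W$. Set
$$\pi_W=\sum_k p_k\otimes i_k^*\ :\ WW^*\to L,$$
where the $k$-th term lands in the summand $Y_kY_k^*$.

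This does not depend on the decomposition. Indeed, let $(i'_l,p'_l)$ be another one. By Schur's lemma, $p'_li_k$ is a scalar $\lambda_{lk}$ if $Y'_l=Y_k$, and is zero otherwise. Summing only over pairs with $Y'_l=Y_k$, we have $p'_l=\sum_k\lambda_{lk}p_k$ and $i_k=\sum_l\lambda_{lk}i'_l$. So both decompositions give $\sum_{k,l}\lambda_{lk}\,p_k\otimes (i'_l)^*$.

For an object $V$, define $\rho_V\in\operatorname{End}(L)$ on the summand $XX^*$ as the composite
$$XX^*\xrightarrow{\ 1\otimes c_V\otimes 1\ }XVV^*X^*=(XV)(XV)^*\xrightarrow{\ \pi_{XV}\ }L .$$

**Lemma 1.** *We have $\rho_{\mathbf 1}=1_L$ and $\rho_W\rho_V=\rho_{VW}$. If $V\cong\bigoplus_sV_s$, then $\rho_V=\sum_s\rho_{V_s}$.*

*Proof.* The first identity is clear. For the second, take a decomposition $(i_k,p_k)$ of $XV$, with simple objects $Y_k$, and a decomposition $(i_{kl},p_{kl})$ of each $Y_kW$. Then
$$I_{kl}=(i_k\otimes 1_W)\,i_{kl},\qquad P_{kl}=p_{kl}\,(p_k\otimes 1_W)$$
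is a decomposition of $XVW$. By (1), on $XX^*$ we have
$$\begin{aligned}
\rho_W\rho_V&=\sum_{k,l}(p_{kl}\otimes i_{kl}^*)(1\otimes c_W\otimes 1)(p_k\otimes i_k^*)(1\otimes c_V\otimes 1)\\
&=\sum_{k,l}(P_{kl}\otimes I_{kl}^*)(1\otimes c_{VW}\otimes 1)=\rho_{VW}.
\end{aligned}$$
For the last claim, decompose $XV$ by decomposing each $XV_s$. The inclusions $a_s:V_s\to V$ and projections $b_s:V\to V_s$ satisfy $(b_s\otimes a_s^*)c_V=c_{V_s}$ by (1). So the terms coming from $XV_s$ add up to $\rho_{V_s}$. ∎

Thus $[V]\mapsto\rho_V$ extends to a linear map $\rho:K(\mathcal C)\otimes\mathbb C\to\operatorname{End}(L)$ that reverses products. In particular, it sends idempotents to idempotents.

### Step 2. The trace

**Lemma 2.** *If $V$ is simple and $V\not\cong\mathbf 1$, then $\operatorname{tr}\rho_V=0$.*

*Proof.* By definition, the diagonal block of $\rho_V$ at $XX^*$ is a sum of maps
$$t=(p\otimes i^*)(1_X\otimes c_V\otimes 1_{X^*}),\qquad p:XV\to X,\quad i:X\to XV.$$
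Put $g=(1_V\otimes i^*)(c_V\otimes 1_{X^*}):X^*\to VX^*$. Then $t=(p\otimes 1_{X^*})(1_X\otimes g)$, so
$$\operatorname{tr}_{X^*}(t)=p\,\bigl(1_X\otimes\operatorname{tr}_{X^*}(g)\bigr).$$
But $\operatorname{tr}_{X^*}(g)$ is a morphism $\mathbf 1\to V$, so it is zero. Now apply (T2) and (T1). ∎

Let $\tau(x)$ be the coefficient of $[\mathbf 1]$ in $x\in K(\mathcal C)\otimes\mathbb C$. Since $\rho_{\mathbf 1}=1_L$, Lemma 2 gives
$$\operatorname{tr}\rho(x)=\tau(x)\,d(L). \tag{2}$$

### Step 3. The idempotent

Let $R=\sum_{V\in\mathcal O(\mathcal D)}d(V^*)[V]$. For $U,W\in\mathcal O(\mathcal D)$, Frobenius reciprocity shows that the coefficient of $[W]$ in $[U]R$ is
$$\sum_{V\in\mathcal O(\mathcal D)}d(V^*)\,[UV:W]=\sum_{V\in\mathcal O(\mathcal D)}d(V^*)\,[W^*U:V^*]=d(W^*)\,d(U).$$
Hence $[U]R=d(U)R$, and so $R^2=(\dim\mathcal D)R$. Thus $e=R/\dim\mathcal D$ is an idempotent, and $\tau(e)=1/\dim\mathcal D$.

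Let $Q$ be the image of the idempotent $\rho(e)$. By (2) and (T1),
$$\frac{\dim\mathcal C}{\dim\mathcal D}=\operatorname{tr}\rho(e)=d(Q).$$
This is an algebraic integer by (T3), and the Theorem is proved. ∎

## 4. Examples and a refinement

Nothing in this section is needed for the Theorem.

For $\mathcal C=\mathrm{Vec}_G$ and $\mathcal D=\mathrm{Vec}_H$, the map $\rho$ is the right regular representation of $G$. The proof says that averaging over $H$ is a projection of rank $|G|/|H|$.

For $\mathcal C=\operatorname{Rep}G$ and $\mathcal D=\operatorname{Rep}(G/N)$, the object $L$ is the space of functions on $G$, and $\rho_V$ is multiplication by the character of $V$. Lemma 2 says that a nontrivial irreducible character sums to zero. The object $Q$ is the space of functions supported on $N$.

The same proof gives more. Call $S\subseteq\mathcal O(\mathcal C)$ *$\mathcal D$-stable* if the simple summands of $XV$ lie in $S$ whenever $X\in S$ and $V\in\mathcal D$. A single coset of $\mathcal D$ is an example.

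We also recall formal codegrees [O, §2.3]. Let $E$ be an irreducible representation of the semisimple algebra $K(\mathcal D)\otimes\mathbb C$, with character $\chi_E$. The element $\alpha_E=\sum_{V\in\mathcal O(\mathcal D)}\chi_E([V])[V^*]$ acts by zero on the other irreducible representations. On $E$ it acts by a nonzero scalar $f_E$, the *formal codegree* of $E$.

**Corollary.** *Let $\mathcal D\subseteq\mathcal C$ be fusion categories and let $S$ be $\mathcal D$-stable. In the ring of algebraic integers, $\sum_{X\in S}|X|^2$ is divisible by $\dim\mathcal D$ and by every formal codegree of $\mathcal D$.*

*Proof.* Pass to the pivotalization, replace $S$ by its set of lifts, and pull $E$ back along the surjection $K(\widetilde{\mathcal D})\to K(\mathcal D)$. This doubles all the numbers involved, so we may assume that $\mathcal C$ is pivotal.

For $V\in\mathcal D$, the map $\rho_V$ preserves $L_S=\bigoplus_{X\in S}XX^*$. Lemma 2 was proved block by block, so (2) holds on $L_S$ for $x\in K(\mathcal D)\otimes\mathbb C$. Hence $\tau(x)\,d(L_S)$ is an algebraic integer for every idempotent $x$ of that algebra. Taking $x=e$ gives the first claim.

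For the second, take a primitive idempotent $x$ with $\chi_E(x)=1$. Then $f_E\,\tau(x)=\tau(\alpha_Ex)=\chi_E(x)=1$, so $\tau(x)=1/f_E$. ∎

The case $\mathcal D=\mathcal C$ recovers [O, Corollary 2.14].

## Appendix. The two standard facts

The results here are from [ENO]. The elementary construction of $\widetilde{\mathcal C}$ follows ideas of Longo–Roberts [LR], Hagge–Hong [HH] and Bartlett [Ba].

**Pivotalization.** For $a:W\to W^{**}$ and $b:W^{**}\to W$, put
$$T_+(a)=\mathrm{ev}_{W^*}(a\otimes 1)\,c_W,\qquad T_-(b)=\mathrm{ev}_W(1\otimes b)\,c_{W^*}.$$
These close the strand to the right and to the left, respectively. They satisfy $T_+(b^*)=T_-(b)$ and $T_-(a^*)=T_+(a)$.

For simple $X$, semisimplicity gives an isomorphism $a:X\to X^{**}$, unique up to a scalar. By definition, $|X|^2=T_+(a)T_-(a^{-1})$. Both factors are nonzero, because $\mathbf 1$ occurs exactly once in $XX^*$ and in $X^*X$.

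Call an isomorphism $a:W\to W^{**}$ *balanced* if $T_+(af)=T_-(fa^{-1})$ for all $f\in\operatorname{End}(W)$. Let $\widetilde{\mathcal C}$ be the category of pairs $(W,a)$ with $a$ balanced. Its morphisms $(W,a)\to(W',a')$ are the maps $f:W\to W'$ with $f^{**}a=a'f$.

*Simple objects.* By rescaling, a simple $X$ has exactly two balanced isomorphisms $\pm a_X$. For $W=\bigoplus_X X^{\oplus n_X}$, write an isomorphism $W\to W^{**}$ as $a=\bigoplus_X a_X\otimes A_X$ with $A_X\in GL_{n_X}(\mathbb C)$. It is balanced exactly when $\operatorname{Tr}(A_XF)=\operatorname{Tr}(FA_X^{-1})$ for all $X$ and all matrices $F$, that is, when every $A_X^2=1$. Diagonalizing the $A_X$ shows that $\widetilde{\mathcal C}$ is semisimple, with pairwise non-isomorphic simple objects $(X,\pm a_X)$.

*Tensor products.* Let $(V,a)$ and $(W,b)$ be balanced, and let $f\in\operatorname{End}(VW)$. Closing $W$ to the right using $b$ gives $f_1\in\operatorname{End}(V)$. Closing $V$ to the left using $a^{-1}$ gives $f_2\in\operatorname{End}(W)$. Then
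$$T_+\bigl((a\otimes b)f\bigr)=T_+(af_1)=T_-(f_1a^{-1})=T_+(bf_2)=T_-(f_2b^{-1})=T_-\bigl(f(a\otimes b)^{-1}\bigr).$$
The middle equality holds because both sides are $f$ with $V$ closed to the left and $W$ to the right. So $a\otimes b$ is balanced.

*Duals.* The isomorphism $(a^{-1})^*$ is balanced, since
$$T_+\bigl((a^{-1})^*f^*\bigr)=T_-(fa^{-1})=T_+(af)=T_-(f^*a^*).$$
The evaluation and coevaluation of $W$ make $(W^*,(a^{-1})^*)$ a dual of $(W,a)$. The isomorphisms $a:(W,a)\to(W^{**},a^{**})$ are natural and monoidal by construction.

So $\widetilde{\mathcal C}$ is a pivotal fusion category, and $(X,\pm a_X)$ has squared norm $T_+(a_X)T_-(a_X^{-1})=|X|^2$.

**Nonvanishing.** We may now assume that the category is pivotal. For simple $X$, let $N$ be the matrix $([XY:Z])_{Y,Z}$. The nonzero vector $(d(Z))_Z$ is an eigenvector of $N$ with eigenvalue $d(X)$, and of $N^{\mathsf T}$ with eigenvalue $d(X^*)$. So $|X|^2$ is an eigenvalue of $NN^{\mathsf T}$, and is therefore nonnegative. Since $|\mathbf 1|^2=1$, the global dimension is at least $1$.
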